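# A stable topological superfluid in a Fermi-Bose mixture above one sixteenth of the Fermi energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional (2D) spin-polarised Fermi gas in a 3D Bose-Einstein condensate (BEC) has been predicted to become a $p_x+ip_y$ superfluid at temperatures approaching $\varepsilon_F/16$. We prove that the underlying quantum Hamiltonian is thermodynamically stable if and only if one dimensionless coupling obeys $\lambda\le1$. In this range, the instantaneous gap equation allows no pairing above $\varepsilon_F/120$. We then couple $N$ fermion flavours to a symmetric matrix of phonon branches. The stability threshold is exactly unchanged, whereas the pairing interaction grows by the factor $(N+1)/2$. For $N\ge9$ a stable mixture reaches an induced $p$-wave resonance. Solving the mean-field and Berezinskii-Kosterlitz-Thouless (BKT) equations analytically at low density, we find a superfluid with Chern number $N$ and a critical temperature approaching $N\varepsilon_F/(16+N\ln2)$. This is $0.40\,\varepsilon_F$ for nine flavours, and $1.44\,\varepsilon_F$ in the large-$N$ limit, where mean-field theory is controlled.

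---

Chiral $p$-wave superfluids bind Majorana modes to their vortices and are therefore sought as a platform for protected quantum operations [1,2]. Atomic $p$-wave Feshbach resonances give strong pairing but short lifetimes [3,4]. Wu and Bruun proposed to let a 3D BEC mediate the attraction instead, and found critical temperatures close to $\varepsilon_F/16$ [5]. The proposal has been extended to lattices and bilayers [6], to screening and vertex corrections [7], to a self-consistent treatment in 3D [8], and to methods of detection [9]. Two obstacles remain. First, $\varepsilon_F/16$ is the most that the phase stiffness of one fermion flavour permits [10], and it also limits the resonant 2D gas [11]. Second, an attraction that pairs the fermions also compresses them. Mean-field criteria for the resulting instability are known in 3D [12], and the high temperatures of Ref. [8] lie beyond them. Stability was not examined in Ref. [5].

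In this paper we address both obstacles. We find the exact stability threshold of the 2D-3D mixture, and show that it excludes the high temperatures obtained with one flavour. We then construct a mixture that is provably stable and has a topological transition well above $\varepsilon_F/16$. The construction borrows the matrix phonons of Refs. [13,14], which were shown there to postpone lattice instabilities at large $N$ and to raise the $s$-wave critical temperature. The exact threshold for every $N$, the one-flavour bound, and the chiral phase with its closed-form BKT temperature are, to our knowledge, new.

*Model.—* We take $N$ flavours of fermions with mass $m_F$ in a plane of area $\mathcal A$, and set $\hbar=k_B=1$. Each flavour has density $n_F=k_F^2/4\pi$, Fermi energy $\varepsilon_F=k_F^2/2m_F$ and density of states $\mathcal N_F=m_F/2\pi$. The fermions couple to $M=N(N+1)/2$ identical branches of 3D Bogoliubov phonons in a volume $\mathcal V$:

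$$
H=\sum_j\frac{\mathbf p_j^2}{2m_F}+\sum_{A,\mathbf q}E_q\gamma^\dagger_{A\mathbf q}\gamma_{A\mathbf q}
+\frac1{\sqrt{\mathcal V}}\sum_{j,A,\mathbf q}g_qT^A_j\left(\gamma_{A\mathbf q}e^{i\mathbf q_\perp\cdot\mathbf r_j}+{\rm h.c.}\right).\tag{1}
$$

Here $E_q=q\sqrt{q^2+\kappa^2}/2m_B$ and $\kappa^2=16\pi n_Ba_B$, where $m_B$, $n_B$ and $a_B$ are the boson mass, density and scattering length. The vertex is $g_q^2=g^2n_Bq^2/(2m_BE_q)$, with $g=2\pi a_{\rm eff}/\sqrt{m_rm_B}$, reduced mass $m_r$ and 2D-3D scattering length $a_{\rm eff}$. Phonon momenta are restricted to $0<q\le q_c$, and $q_c\gg\kappa$ is arbitrary. We assume that the static mean-field shifts of the flavours are compensated.

The matrices $T^A$ act on flavour and form an orthonormal basis of the real symmetric $N\times N$ matrices:

$$
{\rm tr}\,T^AT^B=\delta_{AB},\qquad \sum_AT^A_{ab}T^A_{cd}=\tfrac12(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}).\tag{2}
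$$

For $N=1$, Eq. (1) is the model of Ref. [5].

*Induced interaction.—* For large $q_c$, static phonon exchange gives the interaction $-W(q)\sum_AT^A\otimes T^A$, where $q$ is now an in-plane momentum and

$$
\mathcal N_FW(q)=\lambda\,u(q),\qquad u(q)=\frac{\kappa}{\sqrt{q^2+\kappa^2}},\qquad
\lambda=\sqrt\pi\left(1+\frac{m_F}{m_B}\right)\frac{(n_Ba_{\rm eff}^3)^{2/3}}{(n_Ba_B^3)^{1/6}}.\tag{3}
$$

Retardation disappears for light bosons, $m_B/m_F\to0$ at fixed $\lambda$ and $\kappa$. We use this instantaneous limit for pairing, but not for stability.

By Eq. (2), $\sum_AT^A\otimes T^A$ has the eigenvalue $(N+1)/2$ on the singlet $\sum_a|aa\rangle$. Its eigenvalue is $1/2$ on the other symmetric states and $-1/2$ on the antisymmetric ones. The singlet is symmetric in flavour, so it pairs in odd partial waves, with strength

$$
\Lambda=\tfrac12(N+1)\lambda .\tag{4}
$$

Two fermions in the singlet first form a $p$-wave bound state at $\Lambda=\Lambda_*$. We show in the Supplemental Material that

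$$
4.19<\Lambda_*\le\tfrac{128}{27}<4.75.\tag{5}
$$

*Stability.—* Compressing one flavour to a density $n$ costs the kinetic energy density $n^2/2\mathcal N_F$ and gains $W(0)n^2/2$. This suggests a threshold at $\lambda=1$. Such an estimate ignores exchange and pairing, which grow with $N$, as well as the quantum dynamics of the phonons. Nevertheless it is exact. For every $N$ and every mass ratio, the following holds for $N_p$ fermions.

*If $\lambda\le1$, then for every $q_c$ there are constants $c_1,c_2$, independent of $N_p$ and $\mathcal A$, such that*

$$
H\ge-c_1N_p-c_2\mathcal A.\tag{6}
$$

*If $\lambda>1$, then for all sufficiently large $q_c$ the ground-state energy per area tends to $-\infty$ in the thermodynamic limit at any nonzero density.*

The proof is given in the Supplemental Material. A sharp threshold of this type is known for 3D polarons, where Coulomb repulsion provides the stability [15]. Here the Fermi pressure does so. A uniform solution of the model with $\lambda>1$ is at best metastable.

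The criterion does not involve $n_F$. The $^{40}$K-$^7$Li examples of Ref. [5] have $(n_Ba_{\rm eff}^3)^{1/3}=0.1$, $0.15$ and $0.2$. They are stable only if $(n_Ba_B^3)^{1/3}$ exceeds about $0.014$, $0.072$ and $0.23$, respectively. The Yb-Li parameters in Table I of Ref. [7] and Fig. 1 of Ref. [9] give $\lambda\approx7$ and $\lambda\approx2$.

*$p_x+ip_y$ pairing.—* As in Ref. [5], we consider uniform chiral states [16], now with the gap matrix $\delta_{ab}\Delta(k)e^{i\phi_{\mathbf k}}$. Let $\epsilon_k=k^2/2m_F$, and let $u_\ell(k,p)$ be the average of $u(|\mathbf k-\mathbf p|)\cos\ell\varphi$ over the angle $\varphi$ between $\mathbf k$ and $\mathbf p$. The Hartree-Fock-Bogoliubov equations are

$$
\Delta(k)=\Lambda\int_0^\infty d\epsilon_p\,u_1(k,p)\chi(p)\Delta(p),\tag{7}
$$

$$
\xi(k)=\epsilon_k-\mu+\Lambda\int_0^\infty d\epsilon_p\,[u_0(k,p)-u_0(0,p)]\,n(p),\tag{8}
$$

$$
\varepsilon_F=\int_0^\infty d\epsilon_p\,n(p).\tag{9}
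$$

Here $\chi=\tanh(\mathcal E/2T)/2\mathcal E$, $\mathcal E=\sqrt{\xi^2+\Delta^2}$ and $n=\frac12-\xi\chi$. The self-energy at $k=0$ is absorbed in $\mu$.

The instantaneous theory of Ref. [5] follows by setting $N=1$ and dropping the last term of Eq. (8). We prove that its pairing temperature obeys

$$
T_{\rm MF}\le2.73\,\varepsilon_F\,e^{-5.82/\lambda}<\varepsilon_F/120\qquad(\lambda\le1)\tag{10}
$$

at every density and interaction range. The BKT temperature is lower still, so this theory reaches $\varepsilon_F/16$ only where the mixture is unstable. Equation (10) omits retardation, which was found in Ref. [5] to suppress pairing. In the stable part of all three examples above, the Fermi velocity is below one third of the sound velocity. The bound also omits self-energy and screening effects, and the latter can enhance pairing close to the instability [7,17].

With more flavours, Eqs. (4)–(6) show that a stable mixture can be brought to the resonance. For $N\ge9$, every $\Lambda\le\Lambda_*$ corresponds to $\lambda<0.95$. We consider a dilute gas just below the resonance:

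$$
\delta=\frac{k_F^2}{\kappa^2}\ll1,\qquad L=\ln\frac1\delta,\qquad \Lambda=\frac{\Lambda_*}{1+\nu L/\varepsilon_R}.\tag{11}
$$

The detuning $\nu$ is fixed in the range $0<\nu<\varepsilon_F$. The two-body scale $\varepsilon_R\propto\kappa^2/2m_F$ is defined in the Supplemental Material. There we solve Eqs. (7)–(9), including the Fock term, at fixed $T/\varepsilon_F$. Pairing occurs when $\varepsilon_F>T\ln(1+e^{\nu/T})$, and to leading order in $1/L$,

$$
\mu=\nu,\qquad \Delta^2(k)=a\,\epsilon_k\quad(k\ll\kappa),\qquad a=\frac4L\left[\varepsilon_F-T\ln(1+e^{\nu/T})\right].\tag{12}
$$

The chemical potential is thus pinned at the detuning, and the excess fermions condense in pairs. This behaviour is familiar from the two-channel model [3]. Here no molecular state of the atoms is involved.

For large $L$, the paired solution has $\mu>0$ at every temperature including zero, and $\Delta(k)>0$ for $k>0$. Each flavour therefore carries one unit of Chern number [1], and the total has magnitude $N$. For odd $N$ a vortex binds an unpaired Majorana mode [18]. The quasiparticle gap is $\sqrt{a\nu}$, which becomes $2\sqrt{\nu(\varepsilon_F-\nu)/L}$ at low temperature.

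*BKT transition temperature.—* Flavour-changing scattering locks the phases of all flavours together. An elementary vortex winds their common phase, so the jump condition [19] involves the total superfluid mass density, $T_{\rm BKT}=\pi\rho_s/8m_F^2$. The solution (12) gives

$$
\frac{\rho_s}{Nm_Fn_F}=1-\frac T{\varepsilon_F}\ln(1+e^{\nu/T})+O(1/L).\tag{13}
$$

For large $L$ the critical temperature is therefore the unique root of

$$
\frac{\varepsilon_F}{T_{\rm BKT}}=\frac{16}N+\ln\left(1+e^{\nu/T_{\rm BKT}}\right).\tag{14}
$$

It rises continuously from zero as $\nu$ decreases from $\varepsilon_F$. Hence *every critical temperature in the range*

$$
0<T_{\rm BKT}<\frac{N\varepsilon_F}{16+N\ln2}\tag{15}
$$

*is attained in this theory by a topological phase of a stable mixture, for any $N\ge9$.*

For $N=9$ the upper end is $0.40\,\varepsilon_F$. This is 6.5 times the limit of Ref. [5] and more than 48 times the bound (10). The gap closes at the upper end, where $\nu\to0$, but little temperature is lost by keeping it open. The choice $\nu=0.53\,\varepsilon_F$ gives $T_{\rm BKT}=\varepsilon_F/4$ and a low-temperature gap of $\varepsilon_F/\sqrt L$.

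The stiffness bound [10] is respected, since it reads $T_{\rm BKT}\le N\varepsilon_F/16$ for locked flavours. The gain is nevertheless more than a change of units. Measured against the Fermi energy $N\varepsilon_F$ of a single flavour with the same total density, the upper end for $N=9$ is $1/22$, compared with less than $1/120$ in Eq. (10). The entropy per fermion there is $\pi^2T_{\rm BKT}/6\varepsilon_F=0.67$, whereas an ideal gas at $\varepsilon_F/16$ has $0.21$.

Unlike the one-flavour theory, the present one has a small parameter at strong pairing. With $w(\mathbf r)$ the Fourier transform of $W$, the induced interaction is

$$
H_{\rm ind}=\frac14\int d^2x\,d^2y\;w(\mathbf x-\mathbf y)\left[:\!D^\dagger D\!:-B^\dagger B\right],\tag{16}
$$

where $D=\sum_a\psi_a^\dagger(\mathbf y)\psi_a(\mathbf x)$ and $B=\sum_a\psi_a(\mathbf y)\psi_a(\mathbf x)$. At fixed $\Lambda$ we have $w\propto1/(N+1)$. Decoupling these two singlets yields an action of order $N$, whose saddle point is Eqs. (7)–(9). Fluctuations about it vanish when $N\to\infty$ at fixed $L$. Taking this limit first, Eq. (15) gives critical temperatures up to $\varepsilon_F/\ln2$.

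The numbers for $N=9$ are mean-field BKT values, at the level of approximation of Ref. [5]. We have not computed their $1/N$ corrections, which may grow with $L$. Pair fluctuations are known to be significant for a single resonant flavour [11].

*Conclusions.—* We have determined exactly when a 2D Fermi gas coupled to Bogoliubov phonons is stable. With one flavour, stability pushes the instantaneous pairing temperature far below $\varepsilon_F/16$. Matrix coupling strengthens the pairing without moving the threshold, and gives a chiral superfluid with odd Chern number at a temperature of order $\varepsilon_F$.

The price is a more elaborate mediator, with 45 branches for nine flavours. These need not be separate gases. The static response between two planes of one condensate a distance $d$ apart is $W(q)e^{-d\sqrt{q^2+\kappa^2}}$, so well-separated slices act as independent branches. We do not know an atomic scheme that supplies the required flavour-changing couplings, and finding one is the main open problem.

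---

# Supplemental Material

## I. The stability criterion

The phonons occupy a periodic box with cross-section $\mathcal A$ and height $L_z\to\infty$. Hard walls keep the fermions a fixed distance inside its sides. For an in-plane momentum $\mathbf Q$, define

$$
W_c(Q)=\frac2{L_z}\sum_{q_z}\frac{g_q^2}{E_q}\;\longrightarrow\;4m_Bg^2n_B\int_{q\le q_c}\frac{dq_z}{2\pi}\frac1{Q^2+q_z^2+\kappa^2}.
$$

Then $W_c(Q)\le W_c(0)<W(0)$, and $W_c(0)\to W(0)$ as $q_c\to\infty$. Sums over $\mathbf Q$ below run over modes with $W_c(Q)>0$.

**Sufficiency.** We use coherent states first for the phonons and then for the fermions, following the methods of Ref. [20].

The fermions couple only to $b_{A\mathbf Q}=L_z^{-1/2}\sum_{q_z}g_q\gamma_{A\mathbf q}$. These are independent oscillators with $[b,b^\dagger]=c_Q=L_z^{-1}\sum_{q_z}g_q^2$. The Cauchy-Schwarz inequality gives

$$
\sum_{q_z}E_q\gamma^\dagger_{A\mathbf q}\gamma_{A\mathbf q}\ge\frac{2b^\dagger_{A\mathbf Q}b_{A\mathbf Q}}{W_c(Q)}\ge\frac{2b_{A\mathbf Q}b^\dagger_{A\mathbf Q}}{W_c(Q)}-E_{q_c},
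$$

where we used $2c_Q/W_c(Q)\le E_{q_c}$. Summing the last term over $A$ and $\mathbf Q$ gives at most $c_2\mathcal A$, with $c_2$ of order $Mq_c^2E_{q_c}$.

What remains is antinormally ordered. It therefore equals $\int d\sigma(z)\,|z\rangle\langle z|\otimes H_z$, where $\int d\sigma(z)|z\rangle\langle z|=1$ and $H_z$ is obtained by replacing each $b$ by a number $z$. Put $\phi_{A\mathbf Q}=z_{A\mathbf Q}+z^*_{A,-\mathbf Q}$. Since $|\phi_{A\mathbf Q}|^2\le2|z_{A\mathbf Q}|^2+2|z_{A,-\mathbf Q}|^2$,

$$
H_z\ge\sum_j\left[\frac{\mathbf p_j^2}{2m_F}+U(\mathbf r_j)\right]+\sum_{A,\mathbf Q}\frac{|\phi_{A\mathbf Q}|^2}{2W_c(Q)},\qquad
U(\mathbf r)=\frac1{\sqrt{\mathcal A}}\sum_{A,\mathbf Q}T^A\phi_{A\mathbf Q}e^{i\mathbf Q\cdot\mathbf r}.\tag{S1}
$$

It suffices to bound this free-fermion problem uniformly in $\phi$.

Choose a smooth, real, even, normalised function $\eta(\mathbf r)$ supported within a distance $s$ of the origin. Let $G(\mathbf Q)$ be the Fourier transform of $\eta^2$. As $s\to0$, $G\to1$ uniformly for $Q\le q_c$. If $\lambda\le1$, then $\mathcal N_FW_c(0)<1$, so we can fix an $s$ smaller than the wall distance such that

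$$
G(\mathbf Q)^2\ge\mathcal N_FW_c(Q)\qquad(Q\le q_c).\tag{S2}
$$

Define $\tilde U$ as $U$ with $\phi_{A\mathbf Q}$ replaced by $\phi_{A\mathbf Q}/G(\mathbf Q)$. Then $U=\tilde U*\eta^2$.

Any fermion state has a one-body density matrix $0\le\Gamma\le1$. Let $m(\mathbf k,\mathbf y)$ be its expectation value in the packet $\eta(\mathbf r-\mathbf y)e^{i\mathbf k\cdot\mathbf r}$. This is a flavour matrix with $0\le m\le1$, and it vanishes for $\mathbf y$ outside the box. Completeness of the packets gives

$$
{\rm Tr}\left[\left(\frac{\mathbf p^2}{2m_F}+U\right)\Gamma\right]+c_1N_p
=\int\frac{d^2k\,d^2y}{(2\pi)^2}\,{\rm tr}\left[(\epsilon_k+\tilde U(\mathbf y))\,m\right]
\ge-\frac{\mathcal N_F}2\int_{\mathcal A}d^2y\;{\rm tr}\,\tilde U^2,
$$

with $c_1=\|\nabla\eta\|^2/2m_F$. The inequality follows by diagonalising $\tilde U(\mathbf y)$ and filling all negative levels.

By Eq. (2), $\int{\rm tr}\,\tilde U^2=\sum|\phi_{A\mathbf Q}|^2/G(\mathbf Q)^2$. By Eq. (S2), the last term of Eq. (S1) outweighs this contribution mode by mode. This proves Eq. (6). At no point did we need the $T^A$ to commute.

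**Necessity.** Let $\lambda>1$, and take $q_c$ large enough that $\mathcal N_FW_c(0)>1$. Put all $N_p$ fermions in flavour 1, filling the lowest levels of a square of fixed side $R$. Put the phonons in the optimal coherent state.

As $N_p\to\infty$, the kinetic energy is asymptotic to $N_p^2/2\mathcal N_FR^2$, and the normalised density converges weakly to a constant on the square. Let $F_R$ be the Fourier transform of this limit. Since $\sum_A(T^A_{11})^2=1$, the trial energy is

$$
\frac{N_p^2}2\left[\frac1{\mathcal N_FR^2}-\int\frac{d^2Q}{(2\pi)^2}W_c(Q)|F_R(\mathbf Q)|^2+o(1)\right].
$$

For large $R$, the integral is asymptotic to $W_c(0)/R^2$. The bracket is thus negative for some fixed $R$. With $N_p\propto\mathcal A$, the energy per area diverges to $-\infty$.

## II. The $p$-wave kernel and the one-flavour bound

The kernel $u_1$ is a positive operator on $L^2(d\epsilon)$, because the Yukawa potential is positive in real space. It is also pointwise positive for $k,p>0$, because $u$ decreases with the scattering angle. As in Ref. [21], we write the gap equation in the Birman-Schwinger form

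$$
K[\chi]\varphi=\Lambda^{-1}\varphi,\qquad K[\chi]=u_1^{1/2}\chi\,u_1^{1/2},\qquad \Delta\propto u_1^{1/2}\varphi .
$$

The operator $K[\chi]$ increases with $\chi$, and for $\chi\ge0$ its trace is $\int d\epsilon_k\,u_1(k,k)\chi(k)$.

**Diagonal of the kernel.** We use the representation

$$
u(q)=\frac2\pi\int_0^{\pi/2}\frac{d\alpha}{1+(q/\kappa)^2\cos^2\alpha}.
$$

The $p$-wave component of the integrand at $p=k$ is $(t-1)/[t(t+1)]$, with $t^2=1+4(k/\kappa)^2\cos^2\alpha$. This is at most $3-2\sqrt2$, and also at most $(t^2-1)/4$. With $\epsilon_\kappa=\kappa^2/2m_F$, it follows that

$$
u_1(k,k)\le\min\left\{3-2\sqrt2,\;\frac{\epsilon_k}{2\epsilon_\kappa}\right\}.\tag{S3}
$$

**The resonance.** The largest eigenvalue of $K_0=K[1/2\epsilon]$ is $1/\Lambda_*$. In units $\kappa=1$, the zero-energy equation is $-\nabla^2\psi=\Lambda_*e^{-r}\psi/r$. The $p$-wave radial Green's function is $r_</2r_>$, so $K_0$ has the same nonzero spectrum as the kernel $e^{-(r+r')/2}r_</2r_>$ on $L^2(dr)$. Consequently ${\rm Tr}\,K_0=1/2$ and

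$$
\Lambda_*^{-2}\le{\rm Tr}\,K_0^2=\frac12\int_0^1\frac{t^2\,dt}{(1+t)^2}=\frac34-\ln2<0.2385^2.\tag{S4}
$$

For the opposite bound, take the trial gap $e^{-2r}e^{i\phi}$, whose Hankel transform is $k/(k^2+4)^{3/2}$. The variational principle gives

$$
\Lambda_*^{-1}\ge\frac{\int_0^\infty k\,dk\,(k^2+4)^{-3}}{\int_0^\infty r\,dr\,(re^{r})\,e^{-4r}}=\frac{1/64}{2/27}=\frac{27}{128}.
$$

This proves Eq. (5).

**One flavour.** At $T_{\rm MF}$ we have $\chi=\tanh(\xi/2T)/2\xi$, with $\xi=\epsilon-\mu$ and $\mu\le\varepsilon_F$. Write $\chi\le1/2\epsilon+(\chi-1/2\epsilon)_+$, and bound the norm of the second part of $K$ by its trace. Equations (S3) and (S4) give

$$
\frac1\lambda\le0.2385+(3-2\sqrt2)\,J,\qquad J=\int_0^\infty d\epsilon\left(\chi-\frac1{2\epsilon}\right)_+ .
$$

If $\mu\le0$, then $J=0$. Otherwise we use $\chi\le\min\{1/4T,\,1/2|\epsilon-\mu|\}$. For $T\le\mu/4$, this majorant exceeds $1/2\epsilon$ precisely when $\epsilon>\mu/2$, and integration gives

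$$
J\le1+\ln(\mu/4T).
$$

For $T>\mu/4$, monotonicity in $T$ gives $J\le1$, which is incompatible with $\lambda\le1$. Solving for $T$ in the remaining case yields Eq. (10).

## III. Gap equation near the resonance and superfluid density

We take $\delta\to0$ with the tuning (11). Constants in the error terms may depend on $T/\varepsilon_F>0$ and $\nu/\varepsilon_F$, but not on $\delta$ or $N$.

Since $u_1>0$ pointwise, replacing the radial pair amplitude by its modulus cannot raise the free energy. We may therefore take $\Delta\ge0$. For a paired state, Eq. (7) then gives $\Delta(k)>0$ for $k>0$. By the Perron-Frobenius theorem, $1/\Lambda$ is the largest eigenvalue of $K[\chi]$.

**Fock term and topology.** The Hessian of $u$ has norm at most $\kappa^{-2}$. The angular average removes the linear term of its Taylor expansion, so $|u_0(k,p)-u_0(0,p)|\le k^2/2\kappa^2$. Equations (8) and (9) then give

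$$
\xi(k)=(1+\theta_k)\epsilon_k-\mu,\qquad|\theta_k|\le\Lambda\delta/2.\tag{S5}
$$

Suppose that $\mu\le0$. Then $\chi\le1/2\xi\le1/[2\epsilon(1-\Lambda\delta/2)]$, which requires $\Lambda\ge(1-\Lambda\delta/2)\Lambda_*$. This contradicts Eq. (11) for large $L$, where $\Lambda_*-\Lambda$ is of order $\delta L$. Hence every paired solution has $\mu>0$, at any $T\ge0$.

The unit vector $(\Delta\cos\phi,\Delta\sin\phi,\xi)/\mathcal E$ thus points to the south pole at $k=0$, tends to the north pole as $k\to\infty$, and winds once with $\phi$. Its degree, the Chern number per flavour, has magnitude one.

**Chemical potential.** We have $n>1/2$ wherever $\xi<0$, so Eq. (9) implies $\mu<3\varepsilon_F$. For $\epsilon\le8\varepsilon_F$ we use $\chi\le1/4T$. For $\epsilon>8\varepsilon_F$ we have $\xi\ge\epsilon/2$, and the identity $\chi=(1-2n)/2\xi$ gives

$$
\chi-\frac1{2\epsilon}=\frac\mu{2\epsilon^2}+O\left(\frac{\varepsilon_F^2}{\epsilon^3}+\frac\delta\epsilon+\frac n\epsilon\right).\tag{S6}
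$$

Together with Eqs. (9) and (S3) and ${\rm Tr}\,K_0=1/2$, this yields

$$
\|K[\chi]-K_0\|\le\int d\epsilon_k\,u_1(k,k)\left|\chi-\frac1{2\epsilon_k}\right|=O(\delta L).
$$

The largest eigenvalue of $K_0$ is simple and isolated, so first-order perturbation theory applies, with error $O(\delta^2L^2)$.

Let $\Delta_0$ be the gap function associated with this eigenvalue. It is the Hankel transform of the positive, exponentially decaying function $e^{-\kappa r}\psi(r)/r$. We can therefore normalise it so that $\Delta_0^2=\epsilon[1+O(\epsilon/\epsilon_\kappa)]$ for $\epsilon\le\epsilon_\kappa$. Define

$$
\varepsilon_R=\int_0^\infty d\epsilon\,\frac{\Delta_0^2}\epsilon ,
$$

which is a numerical constant times $\epsilon_\kappa$. The Cauchy-Schwarz inequality gives $|(u_1^{1/2}\varphi)(k)|^2\le u_1(k,k)\|\varphi\|^2$. In particular, $\Delta_0^2=O(\min\{\epsilon,\epsilon_\kappa\})$. Using Eq. (S6),

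$$
\Lambda_*\|K[\chi]\|-1=\frac2{\varepsilon_R}\int d\epsilon\,\Delta_0^2\left(\chi-\frac1{2\epsilon}\right)+O(\delta^2L^2)=\frac{\mu L+O(\varepsilon_F)}{\varepsilon_R}.\tag{S7}
$$

In a paired state the left side equals $\Lambda_*/\Lambda-1=\nu L/\varepsilon_R$. Hence $\mu=\nu+O(\varepsilon_F/L)$.

Equation (S7) also holds in the normal state, where $\mu=T\ln(e^{\varepsilon_F/T}-1)+O(\delta\varepsilon_F)$. For large $L$, the normal state is therefore unstable to pairing whenever $\varepsilon_F>T\ln(1+e^{\nu/T})$.

**Gap amplitude.** The eigenvector of $K[\chi]$ differs from that of $K_0$ by $O(\delta L)$ in norm. The pointwise bound above then gives, for some $a>0$,

$$
\Delta^2=a\left[\Delta_0^2+O(\delta L)\min\{\epsilon,\epsilon_\kappa\}\right].
$$

For $\xi>0$ we have $n\ge(1-\xi/\mathcal E)/2$. Between $8\varepsilon_F$ and a fixed small fraction of $\epsilon_\kappa$, this exceeds a constant times $\min\{1,a/\epsilon\}$. Equation (9) thus forces $a=O(\varepsilon_F/L)$.

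We can now expand in $\Delta^2$. Let $f$ be the Fermi function. For $\epsilon\le8\varepsilon_F$, $n-f(\xi)=O(1/L)$. For larger $\epsilon$,

$$
n-f(\xi)=\frac{\Delta^2}{4\epsilon^2}\left[1+O(\varepsilon_F/\epsilon)+O(\delta)\right].
$$

Integration turns Eq. (9) into

$$
\varepsilon_F=T\ln(1+e^{\mu/T})+\frac{aL}4+O(\varepsilon_F/L).
$$

This proves Eq. (12), and shows that no paired solution exists at large $L$ when $\varepsilon_F<T\ln(1+e^{\nu/T})$. Minimising $\mathcal E^2=(\epsilon-\nu)^2+a\epsilon$ gives the gap $\sqrt{a\nu}$ to leading order.

**Superfluid density.** Give the pairs the momentum $2m_F\mathbf v$. The interaction is Galilean invariant, and inversion symmetry with fermionic antisymmetry makes $\Delta$ even in $\mathbf v$. By stationarity, changes of $\Delta$ do not enter the free energy at order $v^2$.

The quasiparticle energies shift by $\mathbf k\cdot\mathbf v$, and their occupations change by $f'(\mathcal E)\,\mathbf k\cdot\mathbf v$. This change feeds back only through the $p$-wave part of the Fock term, which is $O(\delta)$ at thermal momenta by Eq. (S3). Therefore

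$$
\frac{\rho_s}{Nm_Fn_F}=1+\frac1{\varepsilon_F}\int_0^\infty d\epsilon\;\epsilon f'(\mathcal E)+O(\delta).
$$

The function $f'(\mathcal E)$ is smooth in $\mathcal E^2$ and decays exponentially. We may thus replace $\mathcal E$ by $\epsilon-\nu$ with an error $O(1/L)$. The integral becomes $-T\ln(1+e^{\nu/T})$, which is Eq. (13).

Finally, $\pi n_F/8m_F=\varepsilon_F/16$, so the jump condition becomes Eq. (14). Its inverse is

$$
\nu=T_{\rm BKT}\ln\left(e^{\varepsilon_F/T_{\rm BKT}-16/N}-1\right).
$$

This lies between $0$ and $\varepsilon_F$ precisely in the range (15).
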